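\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\scl}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Pat}{P\v{a}tra\c{s}cu}

\title{Dynamic ``Succincter'' in Nearly Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liang, Yu and Zhou showed that a dynamic augmented binary tree (daB-tree) on $n$
leaves can be stored with three bits of redundancy, with queries in $O(\log^2 n)$ time
and updates in $O(\log^5 n)$ time. Their update time is $O(\log^3 n)$ for \emph{smooth}
updates, which change the optimal space of each subtree by $O(\log n)$ bits.

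We give an encoding with two bits of redundancy in which queries and smooth updates take
$\tilde O(\log n)$ expected time, and arbitrary updates take $\tilde O(\log^2 n)$, where
$\tilde O$ hides at most a factor $(\log\log n)^2$. With words of
$\Omega(\log n\log\log n)$ bits and correspondingly larger tables, queries and smooth
updates take $O(\log n)$ expected time, as in the uncompressed tree.

As an application, an $n$-bit array supports updates, rank and select in the optimal
$O(\log n/\log\log n)$ expected time with redundancy $n/2^{\Omega(\log n/\log\log n)}$.
For $m$ keys from a universe of size $\poly(m)$, we obtain optimal amortized time with
redundancy $m/2^{\Omega(\log m/(\log\log m)^2)}$. The best previous bound was
$m/2^{(\log m)^{1/3-o(1)}}$, and a known lower bound shows that our exponent is tight up
to a factor $O(\log\log m)$.
\end{abstract}

\section{Introduction}

The \emph{redundancy} of a data structure is the number of bits it uses beyond the
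information-theoretic minimum. \Pat~\cite{Pat08} proved that a static augmented B-tree
can be stored with two bits of redundancy and still be searched in constant time per
level. Many succinct data structures are built on this theorem.

Li, Liang, Yu and Zhou~\cite{LLYZ23a} made the binary case dynamic. Their encoding packs
the two subtrees of each node into one piece of memory by an \emph{adapter}, and nesting
the adapters costs several logarithmic factors. Kuszmaul, Liang and Zhou~\cite{KLZ26}
later compressed a balanced search tree to constant redundancy, again with $O(\log^2 n)$
query time and $O(\log^3 n)$ update time. These exponents determine the space of the
applications. Within a fixed time budget, a slower tree must be used on smaller blocks,
and every block wastes some bits. This is the origin of the exponents $1/5$
in~\cite{LLYZ23a} and $1/3$ in~\cite{KLZ26}.

In this paper we replace nested adapters by a single layout for the whole tree, and bring
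these exponents to $1-o(1)$.

\subsection{Our results}

A daB-tree maintains an array $A\in\Sigma^n$ at the leaves of a complete binary tree.
Each node has a label from a set $\Phi$, computed from the labels of its children
(Definition~\ref{def:dab}). Let $\N(h,\phi)$ be the number of subarrays that give the
label $\phi$ to a node of height $h$. The space benchmark is $\log\N$ at the root, whose
label is given for free. Call an update \emph{smooth} if it changes $\log\N$ by
$O(\log n)$ at every node. Updates to bit arrays labeled by their sums are smooth, for
example.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Let $|\Sigma|,|\Phi|\le\poly(n)$, and let the word size be $\Omega(W)$. With shared lookup
tables of size $2^{O(W)}$, a daB-tree can be stored with two bits of redundancy and with
the following expected times, up to constant factors.
\begin{center}\small
\begin{tabular}{l|ccc}
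 & query & smooth update & any update\\\hline
\cite{LLYZ23a} (worst case) & $\log^2 n$ & $\log^3 n$ & $\log^5 n$\\
$W=\Theta(\log n)$ & $\log n\log\log n$ & $\log n(\log\log n)^2$ & $\log^2 n(\log\log n)^2$\\
$W=\Theta(\log n\log\log n)$ & $\log n$ & $\log n$ & $\log^2 n\log\log n$
\end{tabular}
\end{center}
\end{theorem}

Partial sums modulo $n$ form a daB-tree whose updates are all smooth. With
$\Theta(\log n)$-bit words, that problem needs $\Omega(\log n)$ time per operation in any
amount of space~\cite{PD06}. So the second row is within $(\log\log n)^2$ of optimal for
queries and smooth updates. The third row is the one used in applications, where the tree
stores only a small block of the data.

\paragraph{Rank/select on bit arrays.}
We maintain an $n$-bit array in $O(\log n/\log\log n)$ expected time per operation, which
is optimal~\cite{FS89}. The redundancy is $O(n/2^{C\log n/\log\log n})$ for any constant
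$C$ (Theorem~\ref{thm:bits}). It was $n/2^{(\log n)^{1/5-o(1)}}$ in~\cite{LLYZ23a}.

\paragraph{Rank/select on sparse sets.}
For at most $m$ keys from a universe of size $\poly(m)$, we obtain $O(\log m/\log\log m)$
amortized expected time with redundancy $m/2^{\Omega(\log m/(\log\log m)^2)}$
(Theorem~\ref{thm:sparse}). The best previous redundancy at this time bound was
$m/2^{\Omega((\log m/\log\log m)^{1/3})}$~\cite{KLZ26}; that structure also resizes with
the set and covers larger universes. For universes of size $m^{1+\Theta(1)}$, redundancy
$R<m$ forces time $\Omega(\log(m/R))$~\cite{LLYZ23b}. Hence no time-optimal structure has
redundancy below $m/2^{O(\log m/\log\log m)}$.

Other recent work concerns much larger redundancy. Domingues~\cite{Dom26a,Dom26b} gives
deterministic rank/select structures with worst-case time bounds and $\Omega(m)$ redundant
bits. Blelloch et al.~\cite{BHKLZ26} support reads and writes to a compressed array in
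constant time, with a factor $1+O(\log\log n/\log n)$ on the entropy.

\paragraph{What we do not prove.}
The ideal statement is $O(\log n)$ time for every operation with $\Theta(\log n)$-bit
words. We miss it by factors of $\log\log n$, and by a further factor of $\log n$ for
updates that are not smooth. Unlike those of~\cite{LLYZ23a}, our time bounds hold in
expectation, and our operations use $\poly(n)$ words of shared scratch space.

\subsection{Technical Contribution}

Let $t=\log n$. We first encode the daB-tree so that each node owns $O(1)$ memory cells,
and so that a walk from the root learns the number of cells in each subtree it meets. The
task is then to pack these cells with no gaps and no pointers.

A two-way adapter moves $O(1)$ cells, on average, for each binary digit of the sizes that
it combines. With $t$ digits and $t$ levels, this gives $t^2$ moves. One can merge $2^b$
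subtrees at once at essentially the same cost per digit~\cite{BKPTW22,LLYZ24}, which saves
a factor of $b$. However, finding an address then requires reading $2^b$ sizes.

Our observation is that this slow computation is affordable for the \emph{middle} digits
of a size. A digit far from the low end changes rarely, so we can recompute its placement
when it does. A digit far from the high end accounts for a small fraction of the cells. If
these cells are chosen at random, they are rarely accessed.

We therefore process the digits from both ends inwards, in $O(\log t)$ stages. Stage $i$
merges $2^{b_i}$ subtrees at a time and handles $O(b_i)$ digits at each end, where $b_i$
doubles from stage to stage. An update meets $t/b_i$ merges in stage $i$, so a stage costs
$O(t)$ moves and the total is $O(t\log t)$. The first stage depends on only $O(\log t)$
bits per level, so one table lookup passes through many levels of it. The cells needed to
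navigate the later stages are never allowed to leave the first one.

\subsection{Organization}

Section~\ref{sec:adapter} constructs multi-way adapters, and Section~\ref{sec:tree}
combines them into the layout. Section~\ref{sec:dab} proves the main theorem, and
Section~\ref{sec:app} gives the applications.

We work in the word RAM with $w$-bit words. As in~\cite{LLYZ23a}, a variable-length
structure occupies a \emph{virtual memory}, that is, a prefix of a tape that can grow or
shrink at its end. All random choices (the \emph{seed}) are stored in the lookup tables.
Answers and space bounds hold for every seed. Expected times are for operation sequences
that do not depend on the seed.

\section{Adapters}\label{sec:adapter}

A \emph{stack} of length $\ell$ consists of the positions $0,\dots,\ell-1$. We use
bijections from the positions of several input stacks to those of several output stacks.
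When one such bijection is replaced by another, an input position is \emph{lost} if it
disappears or gets a different image. In a composition of bijections, a position can be
lost only if its old route contains a lost position of some factor.

\subsection{Random Rounding}

For each power of two $g\ge2$, draw a uniform integer $\theta_g\in[g,2g)$ and let
\[
R_g(x)=g\cdot\max\{0,\floor{(x-\theta_g)/g}\},\qquad R_1(x)=x .
\]
Independently, draw a uniform integer $\tau_k\in[2^k,2^{k+1})$ for each $k\ge0$. The
\emph{scale} $\scl{x}$ of an integer $x\ge1$ is $2^k$ for the largest $k$ with
$\tau_k\le x$, and $\scl0=0$.

\begin{lemma}\label{lem:round}
The following hold for all integers $x,y\ge0$.
\begin{enumerate}
\item[(a)] $R_g$ is nondecreasing, $x-3g<R_g(x)\le x$, and $R_g(x)+R_g(y)\le R_g(x+y)$.
If $g'\ge4g$, then $R_{g'}(x)\le R_g(x)$.
\item[(b)] $\Ex|R_g(x)-R_g(y)|\le|x-y|$.
\item[(c)] $\scl x\le x<4\scl x$ if $x\ge1$, and
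$\Pr[\scl x\ne\scl y]\cdot\max(x,y)\le4|x-y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition; for its last claim, note that
$R_{g'}(x)\le\max(0,x-4g)$. For (b), $R_g(x+1)-R_g(x)$ is $0$ or $g$, and is $g$ with
probability at most $1/g$. For (c), an integer $z\ge1$ is one of the $\tau_k$ with
probability at most $2/z$. If $\min(x,y)\ge\max(x,y)/2$, a union bound gives the claim.
Otherwise $\max(x,y)\le2|x-y|$.
\end{proof}

\subsection{Multi-Way Adapters}

Assignments with logarithmic expected switching cost are known~\cite{BKPTW22,LLYZ24}. We
need a version that can be evaluated in time polylogarithmic in the lengths, and that is
cheaper per position when a length changes by a large amount. It is built from random
greedy matchings, using the standard fact that an extra vertex changes a greedy matching
along a single path (see, e.g.,~\cite{BHH19}).

\begin{lemma}\label{lem:greedy}
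Rank the edges of a complete bipartite graph uniformly at random, and build a matching
greedily in this order. If both sides have at most $k$ vertices, then deleting a fixed
vertex changes $O(\log(k+1))$ edges of the matching in expectation.
\end{lemma}

\begin{proof}
Run the algorithm with and without the vertex. At all times, the unmatched vertices of one
run are those of the other run plus one \emph{extra} vertex. Indeed, let $e$ be the first
edge within the larger unmatched set. If $e$ avoids the extra vertex, both runs take it.
Otherwise only one run takes it, and the other endpoint of $e$ becomes the extra vertex.

Given the past, $e$ is uniform within the larger set. So the second case has probability
$1/j$, where $j$ is the size of the side of that set containing the extra vertex. In both
cases this side shrinks by one, and neither side ever grows. The expected number of
differing edges is therefore at most $2\sum_{j\le k}1/j$.
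\end{proof}

\begin{lemma}[Adapter]\label{lem:adapter}
Let $B\ge4$ be a power of two. Consider $B$ input stacks and $B$ output stacks whose total
lengths are equal and at most $M_0$. There is a bijection between them, determined by the
lengths and a random table of size $\poly(B,M_0)$, with the following properties.
\begin{enumerate}
\item[(a)] The bijection and its inverse can be evaluated in $\poly(B,\log M_0)$ time.
\item[(b)] Fix two length vectors at $\ell_1$-distance at most $d$, with totals at most
$M$. We can compute a list containing all lost positions, of expected length
\[
O\bigl(d\log B+d\log(2+M/d)\bigr).
\]
This takes $\poly(B,\log M_0)$ time per entry, plus the same amount once.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that there is one output stack, of length $L=\sum_j\ell_j$. Write
$x^{(k)}=R_{B^k}(x)$, using offsets drawn afresh for this lemma. \emph{Segment $k$} of a
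stack of length $x$ is the interval $[x^{(k+1)},x^{(k)})$. For each $k$, introduce a
\emph{carry stack} of length
\[
c_k=L^{(k)}-\textstyle\sum_j\ell_j^{(k)} .
\]
By Lemma~\ref{lem:round}(a), $c_k$ is a multiple of $B^k$ in $[0,3B^{k+1}]$. It vanishes
for $k=0$ and whenever $B^k>L$.

At level $k$, the \emph{sources} are segment $k$ of every input together with carry stack
$k$. The \emph{targets} are segment $k$ of the output together with carry stack $k+1$.
Their total lengths agree by the definition of $c_k$. Cut both into aligned blocks of
length $B^k$, which gives $O(B^2)$ blocks on each side. Match the blocks greedily, using a
random ranking of all pairs of possible blocks, where a block is named by its stack and
its index. An input position enters at the level of its segment and follows the matchings
until it reaches the output. This defines a bijection satisfying (a).

For (b), list every position whose old route uses an edge that is absent from the new
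matchings. These positions are found by tracing such edges backwards. By
Lemma~\ref{lem:round}(b), the blocks that appear or disappear at level $k$ have expected
total length $O(d)$. Delete and then add these blocks one at a time. By
Lemma~\ref{lem:greedy}, level $k$ contributes $O(d\log B)$ positions in expectation. It
also never contributes more than $O(B^{k+2})$. So the levels with $B^{k+2}\le d$
contribute $O(d)$ in total, and there are $O(1+\log_B(2+M/d))$ other nonempty levels.

The same count bounds the lost positions of the inverse bijection. For several outputs,
compose the bijection for the inputs with the inverse of the bijection for the outputs.
\end{proof}

\section{Tree Adapters}\label{sec:tree}

Fix a constant $\kappa$ and a complete binary tree of height $t\ge2$. Each node $u$
\emph{owns} a stack of at most $\kappa$ cells, of $W$ bits each. The \emph{weight} $s(u)$
is the number of cells owned in the subtree of $u$. A \emph{layout} is a bijection from
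all cells to the addresses $0,\dots,s(\mathrm{root})-1$.

The weights are not stored. We assume instead that the tree is \emph{navigable}, which
means the following. Every node has a \emph{state} of $O(W)$ bits, and the state of the
root is given. In constant time, the state of $u$ yields the weights of $u$ and its
children. In constant time, the state of $u$ together with its own cells yields the states
of its children.

\begin{theorem}\label{thm:tree}
Let $t\le W=O(w)$ and $q=\lceil t\log t/W\rceil$. There is a layout $\Pi_s$, determined by
the weights and a seed, with the following properties. It uses tables of size $2^{O(W)}$
and $2^{O(t)}$ words of scratch space.
\begin{enumerate}
\item[(a)] We can walk down a fixed path, reading the own cells of its nodes, in $O(qt)$
expected time.
\item[(b)] Let $(s,s')$ be a random pair of weight functions, independent of the seed, that
differ only on a fixed root-to-leaf path. Suppose that $\Ex|s(u)-s'(u)|\le\delta$ for all
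$u$. Suppose also that on the path $s(u)+1=\Theta(\mu(u))$ always holds, for fixed numbers
$\mu(u)$ that are nondecreasing towards the root. Given the new weights and new own cells
of the path, we can change the layout from $\Pi_s$ to $\Pi_{s'}$ in expected time
$O(q\,(t+\delta\, t\log t))$.
\end{enumerate}
\end{theorem}

For a fixed pair $(s,s')$, one can take $\mu=s+1$. The rest of this section proves the
theorem.

\subsection{Stages}

Let $c$ be a sufficiently large integer constant. Set $b_0=1$ and $Q_0=1$. For $i\ge1$, set
\[
b_i=2^i\lceil\log t\rceil,\qquad Q_i=2^{c\,b_i}.
\]
Thus $t^{2c}\le Q_1\le\poly(t)$, and $Q_{i+1}=Q_i^2$ for $i\ge1$. Write $B_i=2^{b_i}$.

A \emph{stage-$i$ node} is a node whose depth is a multiple of $b_i$. Its \emph{stage-$i$
children} are its descendants at distance $b_i$. Its \emph{region} consists of itself and
its descendants at smaller distance. An \emph{atom} of stage $i$ is an aligned run of $Q_i$
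positions in a stack.

For $i\ge1$, call $u$ \emph{$i$-large} if $\scl{s(u)}\ge Q_i^4$. Ancestors of $i$-large
nodes are $i$-large. Let $I=O(\log t)$ be the least index $i\ge1$ with
$Q_i^4>\kappa2^{t+1}$, so that no node is $I$-large. The stages are $0,\dots,I-1$.

For an $i$-large node $u$ of height $h$ and weight $s$, define
\[
a_i=\frac{1+h/t}{Q_i},\qquad g_i=\frac{\scl s}{Q_i^3},\qquad
Y_i(u)=R_{g_i}\bigl(\floor{(1-a_i)s}\bigr),\qquad x_i(u)=R_{Q_i}(s)-Y_i(u).
\]
For all other nodes let $Y_i=x_i=0$. Also let $Y_0=0$ and $x_0=s$. The number $x_i(u)$
counts the cells that the subtree of $u$ hands to stage $i$. Since $g_i\ge Q_i$, it is a
multiple of $Q_i$, and by Lemma~\ref{lem:round},
\begin{equation}\label{eq:x}
|x_i(u)-a_is|\le4s/Q_i^3\qquad\text{for every $i$-large $u$.}
\end{equation}
Finally, let $P(u)=R_{g_1}(\floor{(1+h/t)s/8})$ if $u$ is $1$-large, and $P(u)=0$
otherwise. This will be the length of a \emph{protected} stack that stays in stage $0$. To
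unify notation, let $P_0=P$ and $P_i=0$ for $i\ge1$.

For a stage-$i$ node $u$, with $v$ ranging over its stage-$i$ children, define
\begin{align*}
C_i(u)&=Y_{i+1}(u)-Y_i(u)-P_i(u)\ \text{ if $u$ is $(i+1)$-large, and $0$ otherwise},\\
F_i(u)&=x_i(u)-x_{i+1}(u)-C_i(u)-P_i(u),\\
D_i(u)&=\max\bigl\{0,\textstyle\sum_vY_{i+1}(v)-Y_{i+1}(u)\bigr\},\\
E_i(u)&=x_{i+1}(u)-\textstyle\sum_vx_{i+1}(v)-D_i(u).
\end{align*}
These are the lengths of four stacks, which we denote by the same symbols. The
\emph{exports} $C_i,F_i$ go to the next stage-$i$ node above $u$. The \emph{residues}
$D_i,E_i$ go to stage $i+1$. We call $C_i,D_i$ \emph{coarse}, because they change only in
large steps. We call $F_i,E_i$ \emph{fine}, because they are short.

\begin{lemma}\label{lem:lengths}
Let $u$ be a stage-$i$ node of weight $s$.
\begin{enumerate}
\item[(a)] $C_i(u)$ and $F_i(u)$ are nonnegative multiples of $Q_i$. $D_i(u)$ and $E_i(u)$
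are nonnegative multiples of $Q_{i+1}$. Moreover, $F_i(u),E_i(u)\le Q_{i+1}^5$.
\item[(b)] If $u$ is $(i+1)$-large, then $C_i(u)\ge\scl s/(2Q_i)$ and
$D_i(u)+E_i(u)\le12\scl s/Q_{i+1}$. Otherwise these three lengths are $0$.
\item[(c)] If $u$ is $1$-large with children $u_1,u_2$, then
$P(u)-P(u_1)-P(u_2)\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divisibility is immediate. Write $Q=Q_{i+1}$. If $u$ is not $(i+1)$-large, then none of
its descendants is. In that case $C_i=D_i=E_i=0$ and $0\le F_i=x_i(u)\le s<4Q^4$.

Now let $u$ be $(i+1)$-large. Then $F_i=R_{Q_i}(s)-R_Q(s)$, which lies in $[0,3Q]$. For
$i\ge1$ we have $C_i\ge(1/Q_i-2/Q-4/Q^3)s\ge s/(2Q_i)$. For $i=0$ we have
$C_0\ge(1-3/Q-1/4)s\ge s/2$.

Let $\rho=D_i+E_i=x_{i+1}(u)-\sum_vx_{i+1}(v)$. The coefficient $a_{i+1}$ drops by at least
$1/(tQ)\ge8/Q^3$ from $u$ to each $v$, and $\sum_vs(v)\le s$. So~\eqref{eq:x} gives
$0\le\rho\le3s/Q\le12\scl s/Q$. Next let $X=R_Q(s)-\sum R_Q(s(v))$, where the sum is over
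the $(i+1)$-large $v$. Then $\rho=X+\sum_vY_{i+1}(v)-Y_{i+1}(u)$, and hence
$E_i=\min(X,\rho)$. By Lemma~\ref{lem:round}(a), $X\ge0$. The region of $u$ owns at most
$\kappa B_i$ cells, and each of the at most $B_i$ nodes $v$ contributes at most $4Q^4$ to
$X$. Thus $X\le\kappa B_i+4B_iQ^4\le Q^5$.

For (c), the difference is at least $s/(8t)-4s/Q_1^3\ge\kappa$.
\end{proof}

\subsection{The Layout}

The layout is a composition of bijections, which we call \emph{boxes}. Each stage-$i$ node
$u$ has a merge box followed by a swap box. Both act on the atoms of stage $i$.

\paragraph{Step 1: Merge.}
The inputs are the exports of the stage-$i$ children of $u$, and the residues of the
stage-$(i-1)$ nodes in the region of $u$. For $i=0$, the own stack of $u$ takes the place
of the residues and counts as fine. The outputs are $C_i(u),F_i(u),D_i(u),E_i(u)$. For
$i=0$ there is one more coarse output, the \emph{feed}, of length $P(u)-P(u_1)-P(u_2)$.

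The incoming residues (or the own stack) have total length $x_i(u)-\sum_vx_i(v)$, by
telescoping. Hence the inputs and the outputs both have total length
$x_i(u)-\sum_vx_{i+1}(v)-\sum_vP_i(v)$.

We use one adapter (Lemma~\ref{lem:adapter}) for the coarse stacks and another for the fine
stacks. To balance them, we add an \emph{exchange stack} in each direction, which is an
output of one adapter and an input of the other. One exchange stack is empty. The other
has length $|\text{coarse inputs}-\text{coarse outputs}|$ and carries the surplus. Each
adapter has $O(B_i)$ stacks. By Lemma~\ref{lem:lengths}(a), at most $\poly(Q_{i+1})$ cells
pass through the fine adapter.

In stage $0$, if $u$ is $1$-large, we make two additions. First, for each own cell $j$ of
$u$ in turn, we transpose two images so that this cell goes to position $j$ of the feed.
That position exists by Lemma~\ref{lem:lengths}(c). Second, a third adapter maps the stacks
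$P(u_1)$, $P(u_2)$ and the feed to the stack $P(u)$. We regard both additions as part of
the merge box.

\paragraph{Step 2: Swap.}
This box makes the cells that leave stage $i$ random. Let $u$ be $(i+1)$-large with weight
$s$. Divide the first $\scl s/(2Q_i)$ positions of $C_i(u)$ into $Z_i=Q_{i+1}/(64Q_i)$
\emph{slots} of length $32\scl s/Q_{i+1}$. For each stage $i$ and height $h$, the seed
contains an independent uniform slot index $z_{i,h}\in[Z_i]$.

The box exchanges $D_i(u)$ with a prefix of the first half of the chosen slot, and $E_i(u)$
with a prefix of the second half. They fit by Lemma~\ref{lem:lengths}(b). All other
positions are fixed. If $u$ is not $(i+1)$-large, the box is the identity.

\paragraph{Step 3: The root.}
The last stage has no residues. The remaining stacks are $P$, $C_i$ and $F_i$ of the root,
for $i<I$. Their total length is $\sum_i(x_i-x_{i+1})=s(\mathrm{root})$. A final adapter,
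acting on single cells, maps them to the memory. This box depends only on the seed and
$s(\mathrm{root})\le2^{O(t)}$, so we tabulate it.

\medskip
Order the boxes by stage and then by height, with each merge before the corresponding swap
and with the root box last. Every cell passes through boxes in this order, and only through
boxes of its owner and its owner's ancestors. The own cells of a $1$-large node travel in
protected stacks up to the root, so \emph{they never leave stage $0$}. The adapters use
randomness independent of the roundings and the slot indices. Neither the stack lengths nor
the merge boxes depend on the slot indices.

\subsection{Accessing a Cell}

\begin{lemma}\label{lem:access}
Suppose we have walked from the root to a stage-$i$ node $u$. Consider an atom of stage $i$
entering or leaving a box of $u$, chosen independently of the slot indices of the swaps
that come later in the order. We can find the addresses of all its cells in expected time
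$O(q)$ if $i=0$, and $O(Q_i)$ if $i\ge1$.
\end{lemma}

\begin{proof}
\emph{Stage $0$.} The \emph{summary} of a node consists of its height, whether it is a left
child, the length of its own stack, and the values $\scl{s(y)},Y_1(y),P(y),F_0(y)$ for the
node and its two children $y$. It determines both stage-$0$ boxes of the node; the length
$E_0$ follows because the totals agree. The values $Y_1(y)$ and $P(y)$ are multiples of
$\scl{s(y)}/Q_1^3$ below $4\scl{s(y)}$, and $F_0(y)\le Q_1^5$. So a summary has $O(\log t)$
bits.

During the walk, we append the summaries to a packed array. We keep a table indexed by a
position and up to $\lceil W/\log t\rceil$ consecutive summaries. It returns the position
reached after these nodes, or the residue position at which the cell leaves the stage. The
table has size $2^{O(W)}$, and $O(q)$ lookups take a cell through stage $0$.

\emph{Stage $j\ge1$.} The stack lengths at a stage-$j$ node depend only on the weights of
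the $1$-large nodes in its region and among its stage-$j$ children. We find these weights by
searching downwards, expanding only $1$-large nodes. The own cells of such a node stay in
stage $0$, so we can read them in $O(t)$ time without using any later stage.

By Lemma~\ref{lem:adapter}(a), following an atom through all of stage $j$ therefore takes
$\poly(B_j,t)$ time. The degree of this polynomial does not depend on $c$, and $B_j\ge t^2$.
We choose $c$ so that this time is at most $Q_j^{1/4}$. An atom of an earlier stage lies
within one atom of stage $j$, so it is followed only once.

\emph{The expectation.} An atom leaves stage $j-1$ only if it reaches some swap box at a
position in the chosen slot. That position is independent of the slot index of the box.
Hence, for $j>i$, our atom reaches stage $j$ with probability at most
$(t+1)/Z_{j-1}\le64(t+1)/\sqrt{Q_j}$. The expected time spent in stages after $i$ is at most
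\[
\sum_{j>i}64(t+1)\,Q_j^{-1/4}=O(1).
\]
Finally, the root box takes constant time per cell.
\end{proof}

Applying the lemma to the own cells along a path proves Theorem~\ref{thm:tree}(a).

\subsection{Changing the Weights}

Only the boxes of the path and the root box differ between $\Pi_s$ and $\Pi_{s'}$. For each
of these boxes, we compute a list of input positions that exist in both layouts. The list
includes all such positions whose image under the box changes.

\paragraph{Moving the cells.}
For each listed position $p$, we follow $p$ forward in $\Pi_s$ and read the cell found
there. We also follow $p$ forward in $\Pi_{s'}$ to obtain a destination. We compute the new
addresses of the path's own cells as well. Nothing has been written so far, so all weights
off the path can be read from the old layout. We then write the saved cells to their
destinations, taking the boxes in \emph{reverse} order. Last, we write the own cells of the
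path. The memory is extended before the writes or shortened after them, as needed.

To see that this is correct, consider a cell present in both layouts. Its new address is
written once for each listed position on its new route, and by no other position. If there
is no such position, its two routes coincide and it stays in place. Otherwise, the last of
these writes comes from the earliest listed position $p$ on the route. The two routes agree
up to $p$, so the content read through $p$ was this very cell.

It remains to bound the lengths of the lists and the time to process them.

\begin{lemma}\label{lem:lists}
The lists have expected total length $O(t+\delta\,t\log t)$.
\end{lemma}

\begin{proof}
Fix $s$ and $s'$ for now, and fix a stage-$i$ node $u$ on the path. Its boxes depend on the
path only through a set $T$ of nodes. For $i=0$, $T$ consists of $u$ and its child on the
path. For $i\ge1$, $T$ consists of the stage-$(i-1)$ nodes of the path that lie in the
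region of $u$ or are stage-$i$ children of $u$. Thus $|T|=O(\log t)$ for $i=1$, and
$|T|\le3$ otherwise. Let $v$ be the lowest node of $T$.

For $y\in T$, define $d_y$ as follows. If the scale of the weight of $y$ changes, let
$d_y=\max(s(y),s'(y))$. Otherwise, let $d_y$ be the total absolute change of $Y_i(y)$,
$Y_{i+1}(y)$ and $P_i(y)$. Let $e_y$ be the total absolute change of $R_{Q_i}$ and
$R_{Q_{i+1}}$ applied to the weight of $y$. By Lemma~\ref{lem:round}(b,c),
\begin{equation}\label{eq:rate}
\Ex[d_y+e_y]=O(|s(y)-s'(y)|).
\end{equation}
Put $d=\sum_{y\in T}d_y$ and $e=\sum_{y\in T}e_y$. Each node of $T$ affects $O(1)$ stacks.
By the definitions of the lengths, the coarse, exchange and protected stacks change by
$O(d)$ in total. The fine stacks change by $O(d+e)$.

\emph{Merge.} At most $\poly(Q_{i+1})$ cells pass through the fine adapter. By
Lemma~\ref{lem:adapter}(b), it contributes $O((d+e)\log Q_{i+1})$ cells in expectation.

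For the other adapters, we use that $d$ is either zero or large. When the scale of $y$ is
unchanged, each nonzero change counted in $d_y$ is at least $\scl{s(y)}/Q_{i+1}^3$. So in
both cases of the definition, $d_y\ne0$ implies $d_y=\Omega(\mu(y)/Q_{i+1}^3)$. Hence $d=0$
or $d=\Omega(\mu(v)/Q_{i+1}^3)$. Since $|s(u)-s'(u)|\le\kappa(t+1)$, at most $O(t\mu(u))$
cells pass through these adapters. By Lemma~\ref{lem:adapter}(b), they contribute
\[
O\Bigl(d\,\Bigl(\log Q_{i+1}+\log\frac{\mu(u)}{\mu(v)}\Bigr)\Bigr)
\]
cells in expectation. We trace the listed positions of all the adapters back to the inputs
of the box. In stage $0$, the transpositions add $O(\kappa)$ entries.

\emph{Swap.} If the scale of $u$ is unchanged, we list the parts of the slot between the old
and new lengths of the residues. Otherwise we list both residues and both the old and new
slots. In either case we list $O(d+e)$ cells.

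\emph{The sum.} Now average over $(s,s')$ and apply~\eqref{eq:rate}. Apart from the
transpositions, the node $u$ contributes
$O\bigl(\delta|T|\,(\log Q_{i+1}+\log(\mu(u)/\mu(v)))\bigr)$. Within one stage, the terms
$\log(\mu(u)/\mu(v))$ telescope to $O(t)$. Summing over the path, we obtain the following.
\begin{itemize}
\item Stage $0$ has $t+1$ nodes and $\log Q_1=O(\log t)$. It contributes
$O(t+\delta t\log t)$.
\item Stage $1$ has $O(t/\log t)$ nodes, and both $|T|$ and $\log Q_2$ are $O(\log t)$. It
contributes $O(\delta t\log t)$.
\item Each of the $O(\log t)$ later stages has $O(t/b_i)$ nodes and $\log Q_{i+1}=O(b_i)$.
It contributes $O(\delta t)$.
\end{itemize}
The lengths at the root box change by $O(\delta\log t)$ in expectation,
by~\eqref{eq:rate}. Their total is $2^{O(t)}$, so this box contributes $O(\delta t\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}(b)]
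We first walk down the path and build the arrays of old and new summaries, in $O(qt)$
expected time. The lists of the stage-$0$ merge boxes are tabulated by the old and new
summaries. The list of the root box is tabulated by the old and new weights of the root.

For $i\ge1$, we process a node $u$ only if some $y\in T$ is $i$-large in at least one of
the two layouts and has $d_y+e_y>0$. Otherwise the boxes of $u$ are unchanged. These tests
take $O(t)$ time over all stages. When a test succeeds we have $d+e\ge Q_i$, which pays for
the $O(Q_i^{1/4})$ time needed to read the weights of the region. Listing then costs
$O(Q_i^{1/4})$ per atom, if $c$ is large enough.

The list of a merge box does not depend on any slot index. So, by Lemma~\ref{lem:access},
its cells are followed in $O(q)$ expected time each. The list of a swap box depends only on
its own slot index, and consists of aligned runs of length $Q_{i+1}$. In each layout, such
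a run goes either to a single atom of stage $i+1$ or into $C_i(u)$. In the first case we
apply Lemma~\ref{lem:access} to that atom. In the second we apply it to each stage-$i$ atom
of the run. Again the expected cost is $O(q)$ per cell. Lemma~\ref{lem:lists} now gives the
time bound. All lists together have length $2^{O(t)}$ in the worst case, which bounds the
scratch space.
\end{proof}

\section{Dynamic aB-trees}\label{sec:dab}

\begin{definition}[\cite{Pat08,LLYZ23a}]\label{def:dab}
A \emph{daB-tree} is a complete binary tree on the entries of an array $A\in\Sigma^n$,
where $n=2^t$. The label of a leaf is a fixed function of its entry. The label of an
internal node is a fixed function of its height and its children's labels. A \emph{query}
walks from the root to a leaf, choosing each step in constant time after seeing the labels
of the two children. An \emph{update} replaces one entry.
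\end{definition}

For an update, let $\Delta$ be the largest absolute change of $\log\N(h,\phi)$ at a node of
the updated path. We assume $n\ge4$, as smaller trees are trivial.

\begin{theorem}\label{thm:main}
Let $W$ be an integer with $\log(n|\Sigma||\Phi|)+4\le W=O(w)$, and let
$q=\lceil\log n\log\log n/W\rceil$. Given free access to the root label $\phi$, a daB-tree
can be kept in a virtual memory of fewer than $\log\N(t,\phi)+2$ bits, such that:
\begin{itemize}
\item each query takes $O(q\log n)$ expected time;
\item each update takes
$O\bigl(q\log n\cdot(1+\min\{\Delta/W,\log n\}\log\log n)\bigr)$ expected time.
\end{itemize}
The lookup tables have size $2^{O(W)}$ and can be computed in $2^{O(W)}$ time. They, and
$\poly(n)$ words of scratch space, can be shared by all trees of the same kind.
\end{theorem}

The proof turns the daB-tree into a navigable tree with $\kappa=15$. We use the spillover
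idea of~\cite{Pat08}, in which each node passes a short integer to its parent.

\subsection{Weights and Spills}

Define the \emph{budget} of a leaf with label $\phi$ to be $\sigma=\floor{\log\N(0,\phi)}$.
For a node of height $h\ge1$ with label $\phi$, whose children have budgets $\sigma_1$ and
$\sigma_2$, define
\begin{equation}\label{eq:budget}
\sigma=\min\bigl\{\floor{\log\N(h,\phi)},\ \sigma_1+\sigma_2+3W\bigr\}.
\end{equation}
The second term prevents long padding. It plays the role of the relaxed encoding
of~\cite{LLYZ23a}. Since $\N(h,\phi)$ is at least the product of the children's counts,
induction gives $0\le\sigma-\sigma_1-\sigma_2\le3W$. Call $\psi=(\phi,\sigma)$ the
\emph{type} of the node. The types of the children determine the type of the parent. As
$\sigma\le n\log|\Sigma|$, there are at most $2^W$ types.

Draw one uniform integer $\theta\in[4W,5W)$, independently of the seed of
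Theorem~\ref{thm:tree}. A node with budget $\sigma$ gets the weight
\[
s=\max\{0,\floor{(\sigma-\theta)/W}\},\qquad\text{so that}\qquad
\sigma-6W<Ws\le\max\{0,\sigma-4W\}.
\]
Leaves have weight $0$. An internal node owns $o=s-s_1-s_2$ cells, where $s_1,s_2$ are the
weights of its children. We have $o\ge0$ as in Lemma~\ref{lem:round}(a), and
$Wo\le\sigma-\sigma_1-\sigma_2+12W\le15W$.

A node of height $h$ and type $\psi$ has a \emph{spill} $k\in[K(h,\psi)]$. For a leaf,
$K(0,\psi)=\N(0,\phi)$, and $k$ identifies the entry among those with its label. For
$h\ge1$, let
\[
K(h,\psi)=\sum_{(\psi_1,\psi_2)}
\Bigl\lceil K(h-1,\psi_1)\,K(h-1,\psi_2)\big/2^{Wo}\Bigr\rceil .
\]
The sum is over the pairs of types that occur at height $h-1$ and produce $\psi$, and $o$
depends on the pair. Each pair is given its own range of spill values, whose size is its
term in the sum. To encode a node, combine the children's spills into one integer below
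$K(h-1,\psi_1)K(h-1,\psi_2)$. Its low $Wo$ bits are the node's own cells. Its remaining bits
select the spill within the range of the pair.

\begin{lemma}\label{lem:capacity}
Let $V(h,\psi)=K(h,\psi)\,2^{Ws}$, where $s$ is the weight of type $\psi$. Then
\[
\sum_\sigma V(h,(\phi,\sigma))\le\tfrac54\,\N(h,\phi)
\qquad\text{and}\qquad K(h,\psi)\le2^{6W+2}.
\]
\end{lemma}

\begin{proof}
If $s=0$, then $o=0$ and the ceilings are exact. Otherwise each of the at most $2^{2W}$
ceilings adds at most $2^{Ws}\le2^{\sigma-4W}$ to $V$. Hence
\begin{equation}\label{eq:cap}
V(h,\psi)\le\sum_{(\psi_1,\psi_2)}V(h-1,\psi_1)V(h-1,\psi_2)+2^{\sigma-2W}.
\end{equation}
Let $\lambda_h\ge1$ be the least number with
$\sum_\sigma V(h,(\phi,\sigma))\le\lambda_h\N(h,\phi)$ for all $\phi$. Then $\lambda_0=1$.
Sum~\eqref{eq:cap} over $\sigma\le\log\N(h,\phi)$, and use that $\N(h,\phi)$ is the sum of
$\N(h-1,\phi_1)\N(h-1,\phi_2)$ over the label pairs that produce $\phi$. This gives
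$\lambda_h\le\lambda_{h-1}^2+2^{1-2W}$. Therefore $\lambda_h\le(1+2^{1-2W})^{n}\le5/4$.

Next we show by induction that $V(h,\psi)\le2^{\sigma+2}$. If
$\sigma=\floor{\log\N(h,\phi)}$, this follows from the first bound. Otherwise every pair
in~\eqref{eq:cap} has $\sigma_1+\sigma_2=\sigma-3W$, and so
$V(h,\psi)\le2^{2W}2^{\sigma-3W+4}+2^{\sigma-2W}\le2^{\sigma+2}$. Dividing by
$2^{Ws}>2^{\sigma-6W}$ gives the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The state of a node is $(h,\psi,k)$. By Lemma~\ref{lem:capacity}, it has $O(W)$ bits. A
table maps it to the types of the children, and hence to their weights. The own cells then
give the children's spills. So the tree is navigable, and we store its cells in the layout
of Theorem~\ref{thm:tree}.

\paragraph{Space.}
It remains to store the pair $(\sigma,k)$ of the root. Let
$H=\lceil\log\N(t,\phi)\rceil+1$. We use a prefix code, depending on $\phi$, in which a
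pair with weight $s$ has length $\min\{H-Ws,\,8W\}$. Such a code exists, because by
Lemma~\ref{lem:capacity} its Kraft sum is at most
\[
2^{-H}\sum_\sigma V(t,(\phi,\sigma))+2^W\cdot2^{6W+2}\cdot2^{-8W}\le\tfrac58+\tfrac14<1 .
\]
The codeword and the cells together take at most $H<\log\N(t,\phi)+2$ bits.

We put the codeword at the start of the memory. The $O(W)$ bits of cells that it displaces
go to the end, and all other bits keep their addresses. The root's state is thus decoded in
constant time, and any cell can then be reached in constant time from its address.

\paragraph{Queries.}
The path of a query does not depend on the randomness, and the states along it give the
labels and the entry. Theorem~\ref{thm:tree}(a) gives the time bound.

\paragraph{Updates.}
We walk to the leaf and decode the states of the path and of its siblings. We then
recompute the types, spills and own cells bottom-up, in constant time per node. Nodes off
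the path are unaffected. Finally we apply Theorem~\ref{thm:tree}(b) and rewrite the root's
codeword.

To check the hypotheses, let $\sigma$ and $\sigma'$ be the old and new budgets of a node on
the path. They do not depend on $\theta$. Induction on~\eqref{eq:budget} gives
$|\sigma-\sigma'|\le\Delta+1$. Since $0\le\sigma-\sigma_1-\sigma_2\le3W$, we also have
$|\sigma-\sigma'|\le3W(t+1)$. As in Lemma~\ref{lem:round}(b),
$\Ex_\theta|s-s'|\le|\sigma-\sigma'|/W$. So we may take
\[
\delta=\min\{(\Delta+1)/W,\ 3(t+1)\}\qquad\text{and}\qquad\mu=1+\sigma/W .
\]
Since $\log t\le W$, the resulting time bound is the one claimed.

Every table is indexed by $O(W)$ bits, and each entry can be computed from the definitions
in $2^{O(W)}$ time. \qed

\section{Applications}\label{sec:app}

In this section $w$ is logarithmic in the input size. The space bounds include all tables
and scratch space. We use three known tools.
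\begin{enumerate}
\item[(T1)] \cite[Lemma 5.1]{LLYZ23a}. Consider $B$ virtual memories of at most $L$ bits
each, with total length at most $S$. They can be stored in $S+O(B\sqrt{Lw}+Bw)$ bits, with
constant time per access, allocation or release.
\item[(T2)] \cite[Theorem 2]{BCG15}. A sequence of $g$ nonnegative word-size integers can
be kept in $O(g)$ words, with $O(1+\log g/\log w)$ time for prefix sums, searches in the
prefix sums, changes by $\pm1$, dividing an entry in two, and merging adjacent entries.
\item[(T3)] \cite{PT14}. A set of $g$ word-size integers can be kept in $O(g)$ words, with
$O(1+\log g/\log w)$ time for insertion, deletion, rank and select.
\end{enumerate}

\subsection{Rank/Select on Bit Arrays}

\begin{theorem}\label{thm:bits}
Let $C$ be any constant. An $n$-bit array that never has more than $m\le n/2$ ones can be
stored in
\[
\log\binom nm+O\bigl(n/2^{C\log n/\log\log n}\bigr)
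\]
bits, with updates, rank and select in $O(\log n/\log\log n)$ expected time.
\end{theorem}

\begin{proof}
We use the block decomposition of~\cite{LLYZ23a}, with larger blocks. Let
$t=\lceil3C\log n/\log\log n\rceil$ and $r=2^t$. Split the array into blocks of $r$ bits.
Fewer than $r$ bits are left over, and we store them with (T2). Each block is a daB-tree
whose labels count ones. The root labels are kept in (T2), as are the numbers of zeros.
This reduces each operation to one operation on a block.

Apply Theorem~\ref{thm:main} with $W=\lceil\varepsilon\log n\rceil$. Here $\varepsilon>0$ is
a constant small enough that the tables have at most $\sqrt n$ words. Then $q=O(1)$.
Adjacent binomial coefficients $\binom{2^h}{j}$ and $\binom{2^h}{j+1}$ differ by a factor of
at most $2^h$, so $\Delta\le t$. As $t\log t=O(W)$, every operation on a block takes $O(t)$
expected time.

If block $j$ has $m_j$ ones, then $\prod_j\binom r{m_j}\le\binom nm$. So the trees use at
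most $\log\binom nm+2n/r$ bits. The tools (T1) and (T2) add
$O(n\sqrt{w/r}+nw/r+rw)$ bits, which is within the stated bound.
\end{proof}

\subsection{Rank/Select on Sparse Sets}

\begin{theorem}\label{thm:sparse}
Let $2m\le U\le\poly(m)$. An initially empty set of at most $m$ keys from $[U]$ can be
stored in
\[
\log\binom Um+m/2^{\Omega(\log m/(\log\log m)^2)}
\]
bits, with insertion, deletion, rank and select in $O(\log m/\log\log m)$ amortized
expected time.
\end{theorem}

Let $t=\lceil\log m/(\log\log m)^2\rceil$, $r=2^t$ and $W=\lceil\varepsilon\log m\rceil$,
for a small constant $\varepsilon>0$. For daB-trees of height $O(t)$ we then have $q=O(1)$.
We first handle an interval that contains few keys.

\begin{lemma}\label{lem:group}
Let $L\le U$ be a power of two. A set of $k\le r$ keys from $[L]$ can be kept in $O(1)$
virtual memories of total length $\log\binom Lk+O(w)$, with $O(t\log t)$ expected time per
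operation. The tables depend on $L$ and have size $2^{O(W)}$.
\end{lemma}

\begin{proof}
Let $p=O(1)$ be a power of two with $(\log U)/p\le W/2$, and let $C$ be a large integer
constant. If $L\le2^pr^C$, we use a daB-tree on the bit array of the set. Otherwise, split
$[L]$ into $J$ \emph{buckets} of length $2^a$, where $r^C\le J<2^pr^C$ and $p$ divides $a$.
A key is \emph{lonely} if it is the only key in its bucket, and \emph{crowded} otherwise.
Let $k_1$ and $k_2$ be the numbers of lonely and crowded keys.

\emph{Lonely keys.} These are stored in a daB-tree with $p$ leaves per bucket. Each leaf
is blank or holds $a/p$ bits of the key's offset in the bucket. The label of a node within
a bucket records which of its leaves are blank. The label of a higher node records, for
each of the $2^p$ patterns of blanks, how many buckets below it have that pattern. Thus
$|\Phi|=2^{O(t)}$ and $\log|\Sigma|\le W/2+1$, so Theorem~\ref{thm:main} applies.

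Each count $\N$ is a multinomial coefficient times $2^{a/p}$ for each non-blank leaf. So
$\Delta=O(W)$, and an update takes $O(t\log t)$ expected time. Between operations, the $p$
leaves of a bucket are all blank or all filled. The root then has
$\N=\binom J{k_1}2^{ak_1}\le\binom L{k_1}$.

\emph{Crowded keys.} The indices of their buckets form a path-compressed binary trie. Each
trie node stores its depth, its number of keys, and a pointer to a leaf below it. Each leaf
stores its bucket index and points to an AVL tree of offsets, augmented with subtree sizes.
All records have parent and child pointers. They live in arrays, which we keep compact by
moving the last record into a freed place. Every operation takes $O(t)$ time.

Pointers, counts and depths have at most $t+O(1)$ bits. So, for a constant $c'$ independent
of $C$, we use $a+c't$ bits per crowded key and $\log J+c't$ bits per bucket containing
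such keys. There are at most $k_2/2$ of these buckets. For large $C$, the total is at most
\[
k_2\bigl(a+\tfrac12\log J+\tfrac32c't\bigr)\le k_2(a+\log J-t-1)
=k_2\log\frac L{2r}\le\log\binom Lk-\log\binom L{k_1}.
\]
Adding the daB-tree and its root label gives the space bound.

An insertion or deletion changes $O(1)$ leaves and $O(1)$ crowded keys. A rank query adds
the ranks in the two structures. A select query descends the daB-tree and the trie
together, one bit of the bucket index at a time. At each step, both structures give their
number of keys in the left half in constant time. The query finishes inside one bucket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We partition $[U]$ into dyadic intervals called \emph{groups}, starting from the
$O(\log U)$ maximal ones. Each group is stored by Lemma~\ref{lem:group}. When a group
reaches $r$ keys, we halve it repeatedly until every part has at most $3r/4$ keys. When two
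sibling groups fall to $r/2$ keys in total, we merge them. We then keep merging the result
with a sibling group as long as the total is at most $3r/4$.

Each such event reinserts at most $r$ keys and creates or removes $O(\log U)$ groups. A new
group has at most $3r/4$ keys, and a new pair of sibling groups has more than $3r/4$. So
each event can be charged to $\Omega(r)$ updates.

Any two sibling groups hold more than $r/2$ keys together, and every interval that is
currently split contains such a pair. Hence there are $g=O(mw/r)$ groups. We keep their
left endpoints in (T3), tagged with identifiers of their memories, and their numbers of
keys in (T2). Each operation then reduces to one operation on a group, and takes amortized
expected time $O(\log m/\log\log m+t\log t)=O(\log m/\log\log m)$.

If group $j$ has length $L_j$ and holds $k_j$ keys, then
$\prod_j\binom{L_j}{k_j}\le\binom Um$. Each virtual memory has $O(rw)$ bits, so (T1) adds
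$O(gw\sqrt r)=O(mw^2/\sqrt r)$ bits. This also covers (T2), (T3) and the $O(w)$ extra bits
per group. For small $\varepsilon$, the tables for all $O(\log U)$ group lengths and the
scratch space take $O(\sqrt m)$ bits. The redundancy is therefore $m/2^{\Omega(t)}$.
\end{proof}

\end{document}
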